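\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\en}{\mathsf e}
\newcommand{\ja}{\mathsf j}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{On the positions and the winding of bubbles\\ in the nematic liquid crystal flow on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

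\begin{document}
\maketitle

\begin{abstract}
We study the simplified Ericksen--Leslie system on $\Sp$ as $t\to\infty$. Suppose that, along one sequence of times, no point carries bubbles of both orientations. We prove that the velocity is integrable in time with values in $L^\infty$, and that the limit map, the positions of the bubbles and the energy lost at each position are unique. Under the stronger hypothesis of Wang and Xu, who left the uniqueness of the positions open, we find the optimal exponential rates. We also show that the bubbles themselves are not unique, even under that hypothesis: there is a smooth global solution whose bubble is rotated forever by the fluid.
\end{abstract}

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $u$ and a unit director $d$. We consider Lin's simplified system \cite{Lin} on the round unit sphere:
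\begin{equation}\label{LLF}
\begin{cases}
u_t+u\cdot\nabla u+\nabla P=\Delta u-\tau\cdot\nabla d,\\
\dv u=0,\\
d_t+u\cdot\nabla d=\tau,\qquad \tau:=\Delta d+|\nabla d|^2d.
\end{cases}
\end{equation}
Here $u$ is a tangent vector field, $d$ takes values in $\Sp\subset\mathbb R^3$, and $\Delta u=-\nabla^*\nabla u$ is the Bochner Laplacian, as in \cite{WX}. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\Sp)$, and $\|\cdot\|_p$, $\|\cdot\|_{p,q}$ for Lebesgue and Lorentz norms. Put
\[
\en=\tfrac12|\nabla d|^2,\qquad E(d)=\int_{\Sp}\en,\qquad D=\|\nabla u\|^2+\|\tau\|^2 .
\]

We start from the following known results. Part (i) is due to Lin, Lin and Wang \cite{LLW,LW}; see \cite[Theorem 1.1 and Lemma 2.2]{WX} for the sphere. Part (ii) is the bubbling theorem of \cite{Q,DT}.

\begin{theorem}\label{known}
(i) For divergence free $u_0\in L^2$ and $d_0\in H^1(\Sp,\Sp)$, the system \eqref{LLF} has a global weak solution which is smooth except at finitely many times, and which is unique in its class. As a singular time is approached, an amount at least $8\pi$ of $\int(|u|^2+|\nabla d|^2)$ concentrates in arbitrarily small balls. At all other times
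\begin{equation}\label{law}
\frac{d}{dt}\Big[\frac12\|u\|^2+E(d)\Big]=-D .
\end{equation}
(ii) Let $d_i:\Sp\to\Sp$ be smooth maps with bounded energy and $\|\tau(d_i)\|\to0$. A subsequence converges weakly in $H^1$ to a harmonic map $d_\infty$, and locally uniformly outside a finite set of points $x_k$. There are finitely many nonconstant harmonic spheres, the bubbles, concentrating at these points, such that $\nabla d_i$ differs by $o(1)$ in $L^2$ from the sum of $\nabla d_\infty$ and the gradients of the translated and rescaled bubbles. Moreover
\[
\en(d_i)\rightharpoonup\mu_\infty=\en(d_\infty)+4\pi\sum_k m_k\delta_{x_k},\qquad m_k\in\mathbb N,
\]
as measures, where $4\pi m_k$ is the energy of the bubbles at $x_k$.
\end{theorem}

Every harmonic map $\Sp\to\Sp$ is holomorphic or anti-holomorphic. We call this its orientation; constants have both. A \emph{bubbling sequence} is a sequence $t_i\to\infty$ such that $D(t_i)\to0$ and $d(t_i)$ converges as in (ii). By \eqref{law}, every solution has one. The question is which parts of the limit are independent of the sequence.

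For the heat flow of harmonic maps, Topping \cite{T97} proved that $d_\infty$ and the points $x_k$ are unique when $d_\infty$ and all bubbles have the same orientation. In \cite{T04} he allowed different orientations at different points, under a nondegeneracy condition on $d_\infty$. Waldron \cite{Wal} later treated all nonconstant $d_\infty$. For \eqref{LLF}, Wang and Xu \cite{WX} proved exponential convergence of $u$, $d$ and $E(d)$ under the hypothesis of \cite{T97}, with $u$ and $d$ measured in $L^2$. Huang and Qu \cite{HQ} extended this to the full Leslie stress. Wang and Xu point out that their method does not give uniqueness of the points $x_k$. The difficulty comes from the fluid: bubbles are carried by $u$, and $D$ does not control $\|u\|_\infty$.

Our first main result, Theorem \ref{main1}, answers this question under a weaker hypothesis. We ask only that bubbles \emph{at the same point} have the same orientation, and we assume nothing about $d_\infty$. The conclusion is that $\int^\infty\|u\|_\infty\,dt<\infty$ and that $d$ and its energy density converge. Under the hypothesis of \cite{WX} we obtain the optimal rates: $e^{-t}$ in general, $e^{-2t}$ after a rigid rotation is removed, and $e^{-4t}$ for the energy. The main tool is an $L^{2,1}$ estimate for the elastic stress. We do not settle the case where one point carries bubbles of both orientations.

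One would like to go further and prove convergence to a single bubble tree. Our second main result, Theorem \ref{main2}, shows that this is false, already under the hypothesis of \cite{WX}. We construct a smooth solution which in stereographic coordinates is asymptotic to
\[
z+\frac{p(t)}z,\qquad |p(t)|\approx t^{-41/36}e^{-9t/2},\qquad \arg p(t)\sim\frac{\sqrt{15}}2\,t .
\]
In particular, bubbling at infinite time does occur in the theorem of \cite{WX}. Winding bubbles were constructed by Topping \cite{Twind} for the heat flow, and by Engelstein and Mendelson \cite{EM} for wave maps, using specially designed targets. Here the target is round, and the rotation comes from a non-real eigenvalue created by the coupling with the fluid. Finite time blow-up for the planar system was constructed in \cite{LLWWZ}.

In \S2 we prove Theorem \ref{main1} and Corollary \ref{cor1}. In \S3 we prove Theorem \ref{main2} and Corollary \ref{cor2}.

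\section{Uniform limit of the energy density}

Let $J$ be the rotation by $\pi/2$ in $T\Sp$. For a unit vector $f$ and an $\mathbb R^3$-valued one-form $\omega$, set
\[
P_f\omega=\tfrac12\big(\omega-(\omega\cdot f)f+f\times(\omega\circ J)\big).
\]
This is the orthogonal projection onto the complex antilinear forms with values in $f^\perp$. Put $b=P_d\nabla d$ and $a=\nabla d-b$. The $\partial$- and $\bar\partial$-energies of $d$ are $E_\partial=\frac12\|a\|^2$ and $E_{\bar\partial}=\frac12\|b\|^2$, and its Jacobian is $\ja=\frac12(|a|^2-|b|^2)$. Direct computation gives
\begin{gather}
\en=\ja+|b|^2=-\ja+|a|^2,\qquad E(d)=4\pi\deg d+\|b\|^2,\label{split}\\
2\dv b=\tau-2|b|^2d,\qquad 2|\curl b|=|\tau|.\label{divb}
\end{gather}
Replacing $d$ by $-d$ exchanges the roles of $a$ and $b$. For a measure $\mu$, let $\|\mu\|_*=\sup\{\int\chi\,d\mu:\|\chi\|_{C^1}\le1\}$.

\begin{theorem}\label{main1}
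Let $(u,d)$ be a solution given by Theorem \ref{known}. Suppose that along some bubbling sequence, with limits $d_\infty$ and $\mu_\infty$, any two bubbles at the same point have the same orientation.

(i) There are $C,\gamma>0$ such that, for all large $t$,
\begin{equation}\label{alg}
\|u(t)\|+\int_t^\infty\|u\|_\infty\,dt'+\|d(t)-d_\infty\|+\|\en(t)-\mu_\infty\|_*\le Ct^{-\gamma}.
\end{equation}

(ii) Suppose that $d_\infty$ and all the bubbles have the same orientation. Then there is a Killing field $K$ with the following property. Let $v=u-e^{-t}K$, and let $R_t$ be the flow of $K$ for time $-e^{-t}$. For all large $t$,
\begin{gather}
\|v(t)\|+\int_t^\infty\|v\|_\infty\,dt'+\|d(t)\circ R_t-d_\infty\|+\|\en(t)\circ R_t-\mu_\infty\|_*\le Ce^{-2t},\label{exp}\\
|E(d(t))-\mu_\infty(\Sp)|\le Ce^{-4t}.\label{expE}
\end{gather}
In particular, the left side of \eqref{alg} is $O(e^{-t})$.
\end{theorem}

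\begin{remark}
Part (ii) is the setting of \cite[Theorem 2.1 and Corollary 2.1]{WX}. Its exponents are optimal. The solution $u=e^{-t}K$, $d=R_t^{-1}$ attains $e^{-t}$. The solution $u=0$, $d=(\cos\phi,\sin\phi,0)$, where $\phi$ is $e^{-2t}$ times a coordinate function of $\mathbb R^3$, attains the rates in \eqref{exp} and \eqref{expE}.
\end{remark}

The proof needs four lemmas. The first is Topping's estimate \cite{T97} and a local version of it. We use the Bochner formula, as in \cite{LY}.

\begin{lemma}\label{boch}
There is $\epsilon_0\in(0,1)$ such that the following holds for smooth $d$.

(i) If $\|b\|^2\le\epsilon_0$, then
\[
\big\||b|\big\|_{H^1}+\big\||b|\nabla d\big\|\le C\|\tau\|,\qquad 4\|b\|^2\le(1+C\|b\|^2)\|\tau\|^2 .
\]
(ii) Let $B$ be a ball with $\int_B|b|^2\le\epsilon_0$, let $0\le\chi\in C_c^\infty(B)$, and put $\beta=\chi|b|$. Then $\|\beta\|_{H^1}+\|\beta\nabla d\|\le C(\chi,E(d))(1+\|\tau\|)$.
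\end{lemma}

\begin{proof}
The form $b$ is a section of the Hermitian line bundle $d^*T\Sp\otimes T\Sp$, of curvature $1+\ja$, and $|\nabla^{1,0}b|=\frac12|\tau|$. Every section $\sigma$ satisfies $\|\nabla^{1,0}\sigma\|^2-\|\nabla^{0,1}\sigma\|^2=\int(1+\ja)|\sigma|^2$. Hence
\begin{equation}\label{weitz}
2\|\nabla^{1,0}\sigma\|^2=\|\nabla\sigma\|^2+\int\Big(1+\frac{|a|^2-|b|^2}2\Big)|\sigma|^2,
\end{equation}
and also $\|\tau\|^2\ge4\|b\|^2-2\|b\|_4^4$. The inequalities of Kato and Ladyzhenskaya give $\|b\|_4^4\le C\|b\|^2(\|\nabla b\|^2+\|b\|^2)$. Taking $\sigma=b$ proves (i). For (ii), take $\sigma=\chi b$. The embedding $W^{1,1}\subset L^2$, applied to $\chi|b|^2$, gives $\int\chi^2|b|^4\le C\epsilon_0\|\nabla\sigma\|^2+C(\chi,E(d))$, and the first term can be absorbed.
\end{proof}

Let $S=\nabla d\odot\nabla d-\en\,\mathrm{Id}$ be the elastic stress. Then $\dv S=\tau\cdot\nabla d$, and $|S|$ is a constant multiple of $|a||b|$. Write $I_sf(x)=\int|x-y|^{s-2}f(y)\,dy$. Up to a constant, $S$ is the real part of the Hopf differential, and $\Sp$ has no holomorphic quadratic differentials. So $|S|\lesssim I_1(|\tau||\nabla d|)$, which gives Topping's repulsion estimate \cite{T04} in the form
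\begin{equation}\label{rep}
\|S\|_{2,\infty}\lesssim\|\nabla d\|\,\|\tau\| .
\end{equation}
We need to replace $L^{2,\infty}$ by $L^{2,1}$. Let $\cM(\Lambda,r)$ be the set of smooth maps with $E(d)\le\Lambda$ and
\[
\min\Big\{\int_{B_r(x)}|a|^2,\ \int_{B_r(x)}|b|^2\Big\}\le\epsilon_0\qquad\text{for every }x\in\Sp .
\]

\begin{lemma}\label{stress}
(i) If $E(d)\le\Lambda$ and $\|b\|^2\le\epsilon_0$, then $\|S\|_{2,1}\le C(\Lambda)(\|\tau\|+\|\tau\|^2)$.

(ii) If $d\in\cM(\Lambda,r)$ and $0<q<1$, then, with $C=C(\Lambda,r,q)$,
\[
\|S\|\le C(1+\|\tau\|),\qquad \|S\|_{2,1}\le C(\|\tau\|^{1-q}+\|\tau\|^2).
\]
\end{lemma}

\begin{proof}
We use the classical conservation law for maps into spheres \cite{He}. The fields $\Omega^{ik}=d^k\nabla d^i-d^i\nabla d^k$ satisfy $|\dv\Omega^{ik}|\lesssim|\tau|$. For any constant vector $c$,
\[
\Delta d^i=\tau^i+\sum_k\Big[\dv\big((d^k-c^k)\Omega^{ik}\big)-(d^k-c^k)\dv\Omega^{ik}\Big].
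\]
Represent $\nabla d(x)$ by the Green function, take $c=d(x)$ and integrate by parts. This gives
\begin{equation}\label{point}
|\nabla d|\lesssim T(d,|\nabla d|)+I_1|\tau|,\qquad T(f,X)(x):=\int\frac{|f(x)-f(y)|}{|x-y|^2}X(y)\,dy .
\end{equation}
Put $I=I_{1/2}$. Comparing $f(x)$ and $f(y)$ with the mean of $f$ on a ball of radius $2|x-y|$, we get $|f(x)-f(y)|\lesssim|x-y|^{1/2}\big(I|\nabla f|(x)+I|\nabla f|(y)\big)$ almost everywhere. Therefore
\begin{equation}\label{bil}
T(f,X)\lesssim \mathcal B(|\nabla f|,X),\qquad \mathcal B(Y,X):=(IY)(IX)+I\big((IY)X\big).
\end{equation}
For $0<q\le\infty$, the operator $I$ maps $L^{2,q}$ to $L^{4,q}$ and $L^{4/3,q}$ to $L^{2,q}$. By H\"older's inequality in Lorentz spaces \cite{Hu},
\[
\|T(f,X)\|_{2,\hat q}\lesssim\|\nabla f\|\,\|X\|_{2,q},\qquad \frac1{\hat q}=\frac1q+\frac12 .
\]
Multiply \eqref{point} by a nonnegative function $\beta\in H^1$. Since $\beta(x)\le\beta(y)+|\beta(x)-\beta(y)|$ and $|d|=1$,
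\[
\beta|\nabla d|\lesssim T(d,\beta|\nabla d|)+T(\beta,|\nabla d|)+\beta I_1|\tau| .
\]
The last term is bounded in $L^3$ by $C\|\beta\|_{H^1}\|\tau\|$. Thus
\begin{equation}\label{key}
\|\beta\nabla d\|_{2,\hat q}\lesssim\|\nabla d\|\,\|\beta\nabla d\|_{2,q}+\|\nabla\beta\|\,\|\nabla d\|_{2,q}+\|\beta\|_{H^1}\|\tau\| .
\end{equation}
Taking $q=2$ and $\beta=|b|$ proves (i), by Lemma \ref{boch}(i).

For (ii), a partition of unity bounds $|S|$ by a finite sum of terms $C\beta|\nabla d|$, where $\beta=\chi|b|$ or $\chi|a|$ is as in Lemma \ref{boch}(ii). This gives the bound for $\|S\|$. With \eqref{key} for $q=2$, it also gives the bound for $\|S\|_{2,1}$ when $\|\tau\|\ge1$. If $\|\tau\|\le1$, iterate \eqref{key}, first with $\beta=1$ and then with these $\beta$. We obtain $\|S\|_{2,q}\le C$ for every $q>0$. Now use $\|S\|_{2,1}\lesssim\|S\|_{2,q}^q\|S\|_{2,\infty}^{1-q}$ and \eqref{rep}.
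\end{proof}

Next we need a \L ojasiewicz inequality. Waldron \cite[Theorem 1.1(b)]{Wal} proved that for every $\Lambda$ there are $\alpha_0\in(1,2)$ and $\epsilon'>0$ with the following property. Given open sets $U\Subset\hat U$ and $\epsilon''\in(0,\epsilon')$, there is $C$ such that
\begin{equation}\label{wald}
\dist(E(d),4\pi\mathbb Z)\le C\|\tau\|^{\alpha_0}
\end{equation}
whenever $E(d)\le\Lambda$, $\int_{\hat U}\en<\epsilon'$ and $\int_U\en\ge\epsilon''$. In particular, \eqref{wald} holds along any sequence as in Theorem \ref{known}(ii) with $d_\infty$ nonconstant: take small balls away from the points $x_k$. The next lemma also covers constant limits in our class.

\begin{lemma}\label{loj}
There are $\alpha\in(1,2)$ and $C$, depending on $\Lambda$ and $r$, such that $\dist(E(d),4\pi\mathbb Z)\le C\|\tau\|^\alpha$ for all $d\in\cM(\Lambda,r)$.
\end{lemma}

\begin{proof}
Otherwise there are $d_i\in\cM(\Lambda,r)$ with $\dist(E(d_i),4\pi\mathbb Z)>i\delta_i^{1+1/i}$, where $\delta_i=\|\tau(d_i)\|$. Then $\delta_i\to0$. It suffices to prove the inequality along a subsequence with some $\alpha>1$. We apply Theorem \ref{known}(ii) and drop the index $i$. By \eqref{wald}, we may assume that $d_\infty$ is constant.

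Let $\lambda$ be the largest scale of a bubble, with $\lambda=0$ if there is none. Fix $\epsilon>0$ with $(1-\epsilon)\alpha_0>1$. Suppose that $\lambda\ge\delta^\epsilon$ along a subsequence. Compose $d$ with the M\"obius dilation that brings this bubble to unit scale. The energy is unchanged, the tension is $O(\delta^{1-\epsilon})$ in $L^2$, and the weak limit is nonconstant. So \eqref{wald} concludes the proof in this case.

Now let $\lambda\le\delta^\epsilon$. Let $\mathcal O$ be the union of the balls of radius $\sqrt\lambda$ around the centres of the bubbles. The energy outside $\mathcal O$ tends to zero. By the Hardy--Littlewood--Sobolev inequality,
\[
\|\mathcal B(Y,X)\|_{3/2}\lesssim\min\{\|Y\|_2\|X\|_{3/2},\ \|Y\|_{3/2}\|X\|_2\}.
\]
In \eqref{point} and \eqref{bil}, split $Y=|\nabla d|$ into its parts outside and inside $\mathcal O$. We find $\|\nabla d\|_{3/2}\le o(1)\|\nabla d\|_{3/2}+C(\lambda^{1/6}+\delta)$. So, with $\gamma=\epsilon/6$, there are points $N=N_i\in\Sp$ such that $\|d-N\|_6\lesssim\delta^\gamma$.

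Fix a smooth profile $\psi\ge0$ on the target, rotationally symmetric about $N$ and supported in $\{y\cdot N<0\}$, with $\int\psi=4\pi$. Solve $\Delta\Phi=1-\psi$. The gradient and the trace-free Hessian of $\Phi$ vanish at $N$ by symmetry. Hence
\[
\Delta(\Phi\circ d)=\en\,(1-\psi(d))+O\big((|\tau|+|a||b|)\,|d-N|\big).
\]
Integrating and using \eqref{rep}, we get $E(d)=\int\en\,\psi(d)+O(\delta^{1+\gamma})$.

Take disjoint discs of radius less than $r/2$ centred at the points $x_k$. For large $i$, the set $\{d\cdot N\le\frac12\}$ is compactly contained in their union. Consider one disc $B$, and assume by symmetry that $\int_{B_r(x_k)}|b|^2\le\epsilon_0$. Since $\int_B\ja\,\psi(d)$ is $4\pi$ times a degree, by \eqref{split} it remains to show that $\int_B|b|^2\psi(d)\lesssim\delta^2$.

Put $U_n=B\cap\{d\cdot N<2^{-n}\}$ and $X_n=\|b\|_{L^4(U_n)}$. Lemma \ref{boch}(ii) bounds $b$ in $L^8(B)$, and $|U_1|\lesssim\delta^{6\gamma}$. So $X_1\lesssim\delta^{3\gamma/4}$. Let $\varphi_n$ be a cutoff on the target, equal to one on $\{y\cdot N\le2^{-n-1}\}$ and supported in $\{y\cdot N<2^{-n}\}$. By \eqref{divb}, the divergence and curl of $1_B\varphi_n(d)b$ are bounded by $C_n(|\tau|+|a||b|+1_{U_n}|b|^2)$. The elliptic estimate in $L^{4/3}$, the embedding $W^{1,4/3}\subset L^4$ and \eqref{rep} give $X_{n+1}\le C_n(\delta+X_n^2)$. After finitely many steps $X_n\lesssim\delta$, as required.
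\end{proof}

The last lemma is a form of Yamazaki's estimate \cite{Ya}. Let $\cP$ be the Leray projection. It commutes with $\Delta$. On divergence free fields, $-\Delta$ has eigenvalues $n(n+1)-1$, $n\ge1$, and its first eigenspace consists of the Killing fields. In particular $\|u\|\le\|\nabla u\|$.

\begin{lemma}\label{stokes}
If $v$ is divergence free and $v_t-\Delta v=-\cP\dv\Sigma$ on $[t,T]$, then
\[
\int_t^T\|v\|_\infty\lesssim\|v(t)\|+\int_t^T\|\Sigma\|_{2,1}.
\]
\end{lemma}

\begin{proof}
The standard heat semigroup bounds give $\|e^{\sigma\Delta}v\|_\infty\lesssim\sigma^{-1/2}e^{-\sigma/2}\|v\|$ and $\|e^{\sigma\Delta}\cP\dv\Sigma\|_\infty\lesssim\sigma^{-1/2-1/p}\|\Sigma\|_p$ for $1<p<\infty$. Suppose that $|\Sigma|\le1_U$. Use $p=4$ for $\sigma<|U|$ and $p=4/3$ for $\sigma>|U|$. Then $\int_0^\infty\|e^{\sigma\Delta}\cP\dv\Sigma\|_\infty\,d\sigma\lesssim|U|^{1/2}$. Summing over the dyadic level sets of a general $\Sigma$ bounds this integral by $C\|\Sigma\|_{2,1}$. Duhamel's formula completes the proof.
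\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We work after the last singular time. Let $\Lambda$ bound the energy.

(i) By hypothesis there is $r>0$ such that, for large $i$, on every ball of radius $2r$ one of $\int|a(t_i)|^2$ and $\int|b(t_i)|^2$ is at most $\epsilon_0/2$. By \eqref{split}, there is $\sigma_0>0$, independent of $i$, such that $d(t)\in\cM(\Lambda,r)$ whenever
\begin{equation}\label{stay}
\|\en(t)-\en(t_i)\|_*+\|\ja(t)-\ja(t_i)\|_*\le\sigma_0 .
\end{equation}
Let $T\le\infty$ be maximal such that \eqref{stay} holds on $[t_i,T)$. Put
\[
H=\tfrac12\|u\|^2+E(d)-\mu_\infty(\Sp).
\]
Then $H'=-D$, $H\downarrow0$, and $\mu_\infty(\Sp)\in4\pi\mathbb Z$. We may assume that $0<H\le1$, since otherwise the solution is eventually stationary. If $D\le1$, then $\mu_\infty(\Sp)$ is the multiple of $4\pi$ closest to $E(d)$. So Lemma \ref{loj} gives $H\lesssim D^{\alpha/2}$ on $[t_i,T)$, and this is trivial if $D\ge1$.

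Fix $0<q<\alpha-1$, and put $\Theta=D^{(1-q)/2}+D$ and $\gamma_0=1-(1+q)/\alpha>0$. Since $D^{(1-q)/2}\lesssim-H'H^{\gamma_0-1}$, we have $\int_t^T\Theta\lesssim H(t)^{\gamma_0}$. The velocity solves $u_t-\Delta u=-\cP\dv(S+u\otimes u)$, and $\|S+u\otimes u\|_{2,1}\lesssim\Theta$ by Lemma \ref{stress}(ii). Lemma \ref{stokes} yields
\begin{equation}\label{length}
\int_t^T(\Theta+\|u\|_\infty)\lesssim\|u(t)\|+H(t)^{\gamma_0},\qquad t_i\le t<T .
\end{equation}
Next, $\|d_t\|\lesssim\Theta+\|u\|_\infty$. Since the area form of the target is closed,
\begin{equation}\label{jac}
\Big|\frac d{dt}\int\chi\,\ja\Big|\lesssim\|\nabla\chi\|_\infty\|\nabla d\|\,\|d_t\| .
\end{equation}
Using $\tau\cdot\nabla d=\dv S$, we also have
\[
\frac d{dt}\int\chi\,\en=-\int\chi|\tau|^2-\int S:\nabla(\chi u)-\int(\nabla\chi\cdot\nabla d)\cdot d_t .
\]
As $\|S\|\lesssim1+\sqrt D$, both $\|\en_t\|_*$ and $\|\ja_t\|_*$ are bounded by $C(\Theta+\|u\|_\infty)$. By \eqref{length}, the left side of \eqref{stay} is therefore at most $\sigma_0/2$ on $[t_i,T)$ when $i$ is large. Hence $T=\infty$.

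Now $H'\le-cH^{2/\alpha}$, so $H$ decays like a power of $t$. Each interval $[t-1,t]$ contains a time at which $\|u\|^2\le D\le H(t-1)$. Applying \eqref{length} at that time bounds the last three terms in \eqref{alg}; the limits are identified along the bubbling sequence. Finally, $\frac12\|u\|^2\le H+\|\en-\mu_\infty\|_*$.

(ii) Assume that the common orientation is holomorphic, so that $\|b(t_i)\|\to0$. The divergence of a symmetric tensor is orthogonal to the Killing fields. So the Killing component of $u$ is exactly $e^{-t}K$ for a fixed $K$, and $5\|v\|^2\le\|\nabla v\|^2$. By \eqref{law} and \eqref{split}, the quantity $F=\frac12\|v\|^2+\|b\|^2$ satisfies
\[
F'=-\tilde D,\qquad \tilde D:=\|\nabla v\|^2+\|\tau\|^2 .
\]
Thus $F\downarrow0$. For large $t$, Lemma \ref{boch}(i) gives $4F\le(1+CF)\tilde D$, that is, $(\log F+CF)'\le-4$ as long as $F>0$. So $F\le Ce^{-4t}$, which proves \eqref{expE}. The Cauchy--Schwarz inequality on unit intervals gives $\int_t^\infty(\tilde D^{1/2}+\tilde D)\le Ce^{-2t}$.

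Since $K\cdot\nabla K$ is a gradient, Lemma \ref{stokes} applies to $v$ with
\[
\Sigma=S+v\otimes v+e^{-t}(K\otimes v+v\otimes K).
\]
By Lemma \ref{stress}(i), $\|\Sigma\|_{2,1}\lesssim\tilde D^{1/2}+\tilde D$. Hence $\int_t^\infty\|v\|_\infty\le Ce^{-2t}$. The map $\tilde d=d\circ R_t$ satisfies $\tilde d_t=(\tau-v\cdot\nabla d)\circ R_t$, so $\int_t^\infty\|\tilde d_t\|\le Ce^{-2t}$. Now \eqref{exp} follows from \eqref{jac} for $\tilde d$ and from $\en=\ja+|b|^2$. The last assertion holds because $R_t$ differs from the identity by $O(e^{-t})$.
\end{proof}

\begin{corollary}\label{cor1}
Under the hypothesis of Theorem \ref{main1}, every sequence $t_i\to\infty$ has the same concentration points $x_k$ and loses the same energy $4\pi m_k$ at $x_k$. Moreover $d(t)\to d_\infty$ strongly in $H^1_{\rm loc}(\Sp\setminus\{x_k\}_k)$, and all fluid trajectories converge, uniformly in their starting points. These conclusions, together with \eqref{exp} and \eqref{expE}, hold in particular if
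\[
\tfrac12\|u_0\|^2+2\min\{E_\partial(d_0),E_{\bar\partial}(d_0)\}<8\pi .
\]
\end{corollary}

\begin{proof}
The first claims follow from \eqref{alg}, since weak convergence and convergence of the local energies imply strong convergence. The condition on the data forces a common orientation, as shown in the proof of \cite[Corollary 2.1(ii)]{WX}.
\end{proof}

\section{Failure of a uniform limit for the bubbles}

Identify both spheres with $\mathbb C\cup\{\infty\}$, and write $h_{c,p}(z)=cz+p/z$. Set
\[
s=-\frac92+\frac{i\sqrt{15}}2,\qquad \kappa=\frac12-\frac i{2\sqrt{15}},\qquad y_*(t)=t^{-5\kappa/18}e^{st},\qquad p_*(t)=\frac{\kappa\,y_*(t)}{9st},
\]
and put $A=|y_*|=t^{-5/36}e^{-9t/2}$, $\lambda=|p_*|\approx A/t$ and $\ell=\log(1/\lambda)=\frac92t+O(\log t)$.

\begin{theorem}\label{main2}
For every sufficiently large $t_0$ there is a smooth solution of \eqref{LLF} on $\Sp\times[t_0,\infty)$ such that
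\[
\|u(t)\|^2+E_{\bar\partial}(d(t))\le CA(t)^2,\qquad \|d(t)-h_{1,p_*(t)}\|_{H^1}\le Ct^{-1/4},
\]
with $C$ independent of $t_0$.
\end{theorem}

The number $s$ solves $(s+4)(s+5)+4=0$, and it is an eigenvalue of the linearization of \eqref{LLF} at $u=0$, $d=\mathrm{id}$. We shall let the corresponding mode drive the bubble. The logarithm $\ell$ in the law for the bubble is familiar from the heat flow \cite{BHK,RS}.

We work with solutions that commute with the rotation $z\mapsto-z$, and call such maps and fields \emph{equivariant}. The flow preserves this symmetry. Let $\cC$ be the cylinder $z=e^{\rho+i\theta}$, and let $\|\cdot\|_\cC$ be the norm of $L^2(d\rho\,d\theta)$. The first lemma is a stability estimate of the type studied in \cite{BMS,Ru}. The symmetry makes it uniform as $p\to0$.

\begin{lemma}\label{stab}
There are $\epsilon_1,C>0$ with the following property. Let $0<|p_*|\le\epsilon_1$, and let $d$ be a smooth equivariant map of degree two with $\epsilon:=\|b\|+\|d-h_{1,p_*}\|_\cC\le\epsilon_1$. Then there are $c,p$ such that $\eta=d-h_{c,p}$ satisfies
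\[
|c-1|+|p/p_*-1|\le C\epsilon,\qquad \|\eta\|_\cC+\|\nabla\eta\|\le C\|b\| .
\]
\end{lemma}

\begin{proof}
Let $h=h_{c,p}$ with $|c-1|,|p/p_*-1|\le\frac12$. Then
\[
(1+|h|^2)^{-1}\approx W:=\min\{|z|^2/|p|^2,\,1,\,|z|^{-2}\}.
\]
So the gradient of $h$ on $\cC$ is uniformly bounded, and the formula for the chordal distance gives
\begin{equation}\label{param}
\|h-h_{1,p_*}\|_\cC\approx|c-1|+|p/p_*-1| .
\end{equation}
The map $h$ is harmonic, and $\eta=d-h$ satisfies $\eta\cdot h=-\frac12|\eta|^2=:\nu$. By \eqref{split},
\begin{equation}\label{quad}
Q(\eta):=\int\big(|\nabla\eta|^2-|\nabla h|^2|\eta|^2\big)=2E(d)-2E(h)=2\|b\|^2 .
\end{equation}
Choose $(c,p)$ to minimize $\|\eta\|_\cC$. By \eqref{param}, the minimizer is interior and satisfies the first bound. By \eqref{quad}, $X:=\|\eta\|_\cC+\|\nabla\eta\|\lesssim\|b\|+\|\eta\|_\cC\lesssim\epsilon$.

Write $\eta=\eta^T+\nu h$. The Sobolev inequality on $\cC$ gives $\|\nu\|_\cC\lesssim X^2$. Integration by parts gives
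\[
Q(\eta)=2\|P_h\nabla\eta^T\|^2+\|\nabla\nu\|^2+4\int\nu\,\nabla\eta^T\cdot\nabla h ,
\]
so $\|P_h\nabla\eta^T\|^2\le\|b\|^2+CX^3$.

In the target coordinate, $\eta^T$ is an odd function $f=\sum_{n\ \rm odd}f_n(\rho)e^{in\theta}$. We have $|\eta^T|\approx W|f|$ and, on $\cC$, $|P_h\nabla\eta^T|\approx W|f_\rho+if_\theta|$. With $\phi_n=Wf_n$,
\[
W(f_n'-nf_n)=\phi_n'-w_n\phi_n,\qquad w_n=n+W'/W .
\]
The function $w_n$ takes the odd values $n+2$, $n$, $n-2$, with jumps at $\rho=\log|p|$ and $\rho=0$. It changes sign only if $n=1$, at $\rho=0$, or if $n=-1$, at $\rho=\log|p|$. Subtract multiples of $z$ and $1/z$ from $f$ so that $\phi_{\pm1}$ vanish at these points. Multiplying by $\bar\phi_n$ and integrating over the intervals where $w_n$ has constant sign, we get $\|\phi_n\|_{L^2(\mathbb R)}\le\|\phi_n'-w_n\phi_n\|_{L^2(\mathbb R)}$.

So the distance in $L^2(\cC)$ from $\eta^T$ to the complex span of the sections $z$ and $1/z$ is at most $C\|P_h\nabla\eta^T\|$. By minimality, $\eta^T$ is orthogonal to this span. Hence $X\lesssim\|b\|+X^{3/2}$, and the lemma follows.
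\end{proof}

We now introduce coordinates for the slow part of the solution. Let $x$ denote the identity map, $r$ the spherical distance to $z=0$, and $\xi=d-x$. Tangent fields on $\Sp$ are written as functions of $z$ and are also regarded as $\mathbb R^3$-valued. Let $\cE_n$ be spanned by $\nabla Y$ and $J\nabla Y$, where $Y$ runs over the spherical harmonics of degree $n$. Let $\Pi_n$ be the $L^2$ projection onto $\cE_n$. We write $V_n=\Pi_nV$, and $V_+=V-V_1-V_2$ for tangent $V$. The operator $\cL=-\Delta-1$ satisfies $\ip{\cL V}V=2\|P_x\nabla V\|^2$. It equals $0$ on $\cE_1$ and $4$ on $\cE_2$, and it is at least $10$ on the remaining modes.

The equivariant fields in $\cE_1$ are the complex multiples of $z$. Those in $\cE_2$ are spanned by $\nabla Y_0$ and $J\nabla Y_0$, with $Y_0$ axisymmetric, and by
\[
\Gamma^\pm_\alpha=\frac{\alpha\bar z\pm\bar\alpha z^3}{1+|z|^2},\qquad\alpha\in\mathbb C .
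\]
The fields $\Gamma_\alpha^-$ are gradients, and the fields $\Gamma_\alpha^+$ are divergence free. Direct integration gives
\begin{equation}\label{const}
\|\Gamma_\alpha^\pm\|^2=\frac{8\pi}5|\alpha|^2,\qquad \ip{p/z}{\Gamma_\alpha^\pm}=4\pi\re(p\bar\alpha),\qquad \Pi_2(p/z)=\Gamma^-_{5p/2}+\Gamma^+_{5p/2}.
\end{equation}
We take $u_1=0$, a condition preserved by the flow, and write
\[
\xi_2=\Gamma_g^-+\Gamma_k^++g_0\nabla Y_0+k_0J\nabla Y_0,\qquad u_2=\Gamma_m^++m_0J\nabla Y_0 .
\]
Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $V^\alpha=\chi(|z|/\lambda)\,\alpha/z$, and define $q\in\mathbb C$ by
\begin{equation}\label{defq}
4\pi\re(q\bar\alpha)=\ip\xi{V^\alpha}-\ip{\xi_2}{\alpha/z}\qquad\text{for all }\alpha\in\mathbb C .
\end{equation}
Set
\[
\vartheta=\frac{s+4}4,\qquad y=k+\vartheta m,\qquad \tilde y=k+\bar\vartheta m,\qquad \varpi=-\frac{5s\bar\kappa}{18\bar s(s-\bar s)} .
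\]
Then $k=\kappa y+\bar\kappa\tilde y$. Our coordinates are
\begin{gather*}
N_1=\xi_1,\qquad N_2=g_0,\qquad N_3=g,\qquad N_4=k_0+\vartheta m_0,\\
N_5=q+g-\frac{4\kappa y}s-\frac{4\bar\kappa\tilde y}{\bar s},\qquad N_6=y+\frac{\varpi\tilde y}t-y_*,\qquad N_7=\tilde y+\frac{\bar\varpi y}t .
\end{gather*}
For large $t$, the map $(\xi_1,\xi_2,u_2,q)\mapsto N$ is an affine bijection, and its linear part and the inverse of its linear part are uniformly bounded. Put $\beta_i=\frac13$ for $i\le5$ and $\beta_6=\beta_7=\frac14$. Finally, let
\begin{gather*}
F=\tfrac12\|u\|^2+\|b\|^2,\qquad G=F-\tfrac12\|u_2\|^2-2\|\xi_2\|^2,\\
M=\max\Big\{\max_i\frac{t^{\beta_i}|N_i|}A,\ \frac G{A^2},\ t^{1/8}\|d-h_{1,p_*}\|_\cC\Big\}.
\end{gather*}

In the next three lemmas, $(u,d)$ is a smooth equivariant solution on $[t_0,T]$ with $\deg d=2$, $u_1=0$ and
\begin{equation}\label{boot}
M\le2\ \text{ on }[t_0,T],\qquad G(t_0)\lesssim A(t_0)^2/t_0 .
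\end{equation}
The time $t_0$ is large, and all constants are independent of $t_0$ and $T$. Put $\delta=A+\sqrt D$. By \eqref{boot}, $\xi_1,\xi_2,u_2,q$ are $O(A)$ and $F\lesssim A^2$. Since $F'=-D$,
\begin{equation}\label{diss}
\int_{[t,t+1]\cap[t_0,T]}\delta^2\lesssim A(t)^2 .
\end{equation}
At each time, let $c$, $p$, $h=h_{c,p}$ and $\eta=d-h$ be given by Lemma \ref{stab}. Then $|p|\approx\lambda$ and $\|\eta\|_{H^1}+\|\eta/r\|\lesssim A$. We never differentiate $c$ or $p$. The operator $P_x\nabla$ is the $\bar\partial$-operator of $T\Sp$, which is onto and has kernel $\cE_1$. So there is a unique tangent field $\zeta$ with $P_x\nabla\zeta=P_xb$ and $\zeta_1=0$.

\begin{lemma}\label{static}
We have $|c-1|\lesssim A$ and, for all tangent fields $V$,
\begin{gather}
\|\xi\|_6\lesssim\lambda^{1/3},\qquad \|\xi\|+\|r\nabla\xi\|+\|\nabla\xi\|_1\lesssim A,\label{xi}\\
\zeta_2=\xi_2-\Pi_2(p/z)+O(\lambda^{1/3}A),\qquad q=8\ell p+O(\lambda+\|\zeta_+\|_{H^1}),\label{zeta}\\
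|\ip\tau V+\ip{\cL\zeta}V|\lesssim\lambda^{1/3}\delta\,\|V\|_{H^1}.\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $h$ gives
\begin{gather}
|h-x|\lesssim|c-1|+\frac\lambda{\lambda+r},\qquad |\nabla(h-x)|\lesssim|c-1|+\frac\lambda{(\lambda+r)^2},\nonumber\\
h-x=(c-1)z+\frac pz+O\Big(|c-1|^2+\frac{\lambda^2}{r(\lambda+r)}\Big),\label{hx}
\end{gather}
where $z$ and $p/z$ stand for tangent fields. Thus $\xi_1=(c-1)z+O(|c-1|^2+A)$. Since $c-1$ is small, it is $O(A)$. Now \eqref{xi} follows from $\lambda\ell\approx A$.

From $P_h\nabla h=0$ and $\eta\cdot h=-\frac12|\eta|^2$ one computes $|P_d\nabla h|\lesssim|\eta|^2|\nabla h|$. Hence
\begin{equation}\label{beta}
b=P_d\nabla\eta+O(|\eta|^2|\nabla h|).
\end{equation}
The tangent field $\hat\eta=\eta-(\eta\cdot x)x$ satisfies $P_x\nabla\hat\eta=P_x\nabla\eta$. Therefore
\[
\|P_x\nabla(\hat\eta-\zeta)\|_{3/2}\lesssim\|\xi\|_6\|\nabla\eta\|+\|\eta\|_{L^4(\cC)}^2\lesssim\lambda^{1/3}A .
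\]
By the elliptic estimate and the embedding $W^{1,3/2}\subset L^6$, we have $\|\hat\eta-\hat\eta_1-\zeta\|_6\lesssim\lambda^{1/3}A$. With \eqref{hx}, this proves the first part of \eqref{zeta}. For $|\alpha|=1$, the field $V^\alpha$ is orthogonal to $\cE_1$ and bounded in $L^{6/5}$. So
\[
\ip\eta{V^\alpha}=\ip{\xi_2}{\alpha/z}+O(\lambda+\|\zeta_+\|_{H^1}).
\]
By \eqref{hx}, $\ip{h-x}{V^\alpha}=32\pi\ell\re(p\bar\alpha)+O(\lambda)$. This proves the second part.

By \eqref{divb}, every $\mathbb R^3$-valued function $V$ satisfies
\begin{equation}\label{first}
\ip\tau V=-2\ip b{\nabla V}+2\int(V\cdot d)|b|^2 .
\end{equation}
Lemma \ref{boch}(i) gives $\|b\|_6\lesssim\delta$. Since $P_db=b$,
\begin{equation}\label{bb}
\|b-P_xb\|\lesssim\|\xi\|_6\|b\|_3\lesssim\lambda^{1/3}\delta .
\end{equation}
For tangent $V$ we have $2\ip{P_xb}{\nabla V}=\ip{\cL\zeta}V$ and $V\cdot d=V\cdot\xi$. So \eqref{lin} follows from \eqref{first} and \eqref{bb}.
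\end{proof}

Next we show that the fast modes are negligible. Put
\[
D_+=\|\tau-\tau_2\|^2+\|\nabla u_+\|^2=D-\|\tau_2\|^2-5\|u_2\|^2 .
\]

\begin{lemma}\label{modes}
Up to errors $O(\lambda^{1/3}\delta)$,
\begin{equation}\label{low}
\xi_1'=0,\qquad \xi_2'=\tau_2-u_2,\qquad u_2'=-5u_2-\cP\tau_2,\qquad \tau_2=-4\big(\xi_2-\Pi_2(p/z)\big).
\end{equation}
Moreover,
\begin{equation}\label{high}
|G|+\|\zeta_+\|_{H^1}^2+\int_{[t,t+1]\cap[t_0,T]}D_+\lesssim A^2/t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lin} and \eqref{zeta}, $\tau_1=O(\lambda^{1/3}\delta)$ and the last equation holds. Test \eqref{LLF} with a normalized equivariant field $V\in\cE_1+\cE_2$, which is taken divergence free in the equation for $u$. Such a field satisfies $|V|\lesssim r$. The nonlinear terms are
\[
\ip{u\cdot\nabla\xi}V=-\ip\xi{u\cdot\nabla V},\qquad \ip u{u\cdot\nabla V},\qquad \ip\tau{V\cdot\nabla\xi}.
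\]
They are $O(A\delta)$ by \eqref{xi}. This proves \eqref{low}. Since $\tau_2+4\xi_2=O(\delta/t)$, we obtain
\[
G'=-D_+-\ip{\tau_2+4\xi_2}{\tau_2-u_2}+O(\lambda^{1/3}\delta^2)=-D_++O(\delta^2/t).
\]
On the other hand, $\|P_xb\|^2=\frac12\ip{\cL\zeta}\zeta$ and $\zeta_2-\xi_2=O(A/t)$, so
\begin{equation}\label{G}
G=\tfrac12\|u_+\|^2+\tfrac12\ip{\cL\zeta_+}{\zeta_+}+\|b-P_xb\|^2+O(A^2/t).
\end{equation}
Take $V=\zeta_+$ in \eqref{lin}, and use $\cL\ge10$ on the fast modes. This gives
\[
\ip{\cL\zeta_+}{\zeta_+}\le\tfrac1{10}\|\tau-\tau_2\|^2+C\lambda^{1/3}\delta^2 .
\]
Together with $11\|u_+\|^2\le\|\nabla u_+\|^2$ and \eqref{bb}, it yields $20G\le D_++C\delta^2/t$. Hence
\[
G'+10G+\tfrac12D_+\le C\delta^2/t .
\]
The exponential rate of $A^2$ is $9<10$. Integrating, and using \eqref{boot} and \eqref{diss}, we find
\[
G(t)+\frac12\int_{t_0}^te^{-10(t-t')}D_+\,dt'\lesssim A(t)^2/t .
\]
With \eqref{G}, this proves \eqref{high}.
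\end{proof}

\begin{lemma}\label{ode}
Let
\[
(\mu_1,\dots,\mu_7)=\Big(0,\,-4,\,-4,\,s,\,0,\ s-\frac{5\kappa}{18t},\ \bar s-\frac{5\bar\kappa}{18t}\Big),\qquad \mathcal R_i=N_i'-\mu_iN_i .
\]
Then $|\mathcal R_i|\lesssim\sqrt{D_+}+\delta/t$ for $i=1,2,3,5$, and
\[
|\mathcal R_4|\lesssim\lambda^{1/3}\delta,\qquad |\mathcal R_6|+|\mathcal R_7|\lesssim At^{-4/3}+\lambda^{1/3}\delta .
\]
Moreover, $\|d-h_{1,p_*}\|_\cC\lesssim t^{-1/4}$.
\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{const}, up to errors $O(\lambda^{1/3}\delta)$,
\begin{equation}\label{sys}
g'=-4\big(g-\tfrac52p\big),\qquad y'=s\big(y-\tfrac52p\big),\qquad \tilde y'=\bar s\big(\tilde y-\tfrac52p\big),
\end{equation}
and $g_0'=-4g_0$, $N_4'=sN_4$. This settles $i\le4$.

To differentiate \eqref{defq}, let $|\alpha|=1$ and let $Z=\frac d{d\epsilon}h_{c,p+\epsilon\alpha}|_{\epsilon=0}$. This is a holomorphic section of $h^*T\Sp$, so $P_h\nabla Z=0$. The explicit formula for $Z$ gives
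\[
|Z|\lesssim\frac1{\lambda+r},\qquad |\nabla Z|\lesssim\frac1{(\lambda+r)^2},\qquad |Z-V^\alpha|\lesssim A+\frac\lambda{(\lambda+r)^2}.
\]
We have $\ip b{\nabla Z}=\ip b{(P_d-P_h)\nabla Z}$ and $Z\cdot d=Z\cdot\eta$. So \eqref{first} gives
\[
|\ip\tau Z|\lesssim\|\eta/r\|\Big(\|b\|_6\,\big\|(\lambda+r)^{-1}\big\|_3+\|b\|_4^2\Big)\lesssim A\lambda^{-1/3}\delta\lesssim\lambda^{1/3}\delta .
\]
Since $\|Z-V^\alpha\|\lesssim1$ and $\|Z-V^\alpha\|_1\lesssim A$, splitting off $\tau_2$ gives
\[
\ip\tau{V^\alpha}=O\big(\sqrt{D_+}+\lambda^{1/3}\delta\big).
\]
The field $u_+$ is odd in $z$, so it has mean zero on each circle $|z|=\text{const}$. Therefore $\|u_+/r\|\lesssim\|\nabla u_+\|$. Also $|u_2|\lesssim Ar$ and $|V^\alpha|\lesssim1/r$. By \eqref{xi},
\[
\ip{u\cdot\nabla d}{V^\alpha}=\ip{u_2}{\alpha/z}+O\big(\sqrt{D_+}+A^2\big).
\]
Finally, $\ip\xi{\partial_tV^\alpha}=O(\lambda)$. Combining these estimates with \eqref{low} and \eqref{const}, we obtain
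\[
q'=4(g+k)+O\big(\sqrt{D_+}+\delta/t\big).
\]
With \eqref{sys} and $k=\kappa y+\bar\kappa\tilde y$, this gives the bound for $\mathcal R_5$.

By \eqref{zeta} and \eqref{high}, $p=q/(36t)+O(At^{-3/2})$. The bounds on $N_3$ and $N_5$ in \eqref{boot} then give
\begin{equation}\label{p}
p=\frac1{9t}\Big(\frac{\kappa y}s+\frac{\bar\kappa\tilde y}{\bar s}\Big)+O(At^{-4/3}).
\end{equation}
Substituting into \eqref{sys}, we get, up to errors $O(At^{-4/3}+\lambda^{1/3}\delta)$,
\[
y'=\mu_6y+(s-\bar s)\frac{\varpi\tilde y}t,\qquad \tilde y'=\mu_7\tilde y+(\bar s-s)\frac{\bar\varpi y}t .
\]
The corrections in $N_6$ and $N_7$ cancel the last terms up to $O(At^{-2})$, and $y_*'=\mu_6y_*$. This settles $i=6,7$.

Lastly, \eqref{p} and the bounds on $N_6,N_7$ give $p/p_*=1+O(t^{-1/4})$. The final claim follows from \eqref{param}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We select the initial data by Brouwer's theorem. Let $\mathfrak B$ be the compact convex set of values $\nu$ of $N$ with $|\nu_i|\le\frac14A(t_0)t_0^{-\beta_i}$. Each $\nu\in\mathfrak B$ corresponds, at time $t_0$, to values $(\xi_1^0,\xi_2^0,u_2^0,q^0)$ of size $O(A)$. Put $\zeta^0=\xi_1^0+\xi_2^0$ and
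\[
p^0=\frac{q^0}{8\ell}=p_*\big(1+O(t_0^{-1/4})\big),\qquad h=h_{1,p^0},\qquad u(t_0)=u_2^0,\qquad d(t_0)=\frac{h+\zeta^0}{|h+\zeta^0|}.
\]
These data are smooth and equivariant, they depend smoothly on $\nu$, and $\deg d(t_0)=2$.

We have $|\zeta^0|\lesssim A\sin r$ and $h\cdot\zeta^0=(h-x)\cdot\zeta^0$. So the bounds for $h-x$ show that $d-h-\zeta^0$ is $O(A^2)$ in $H^1(\cC)$. By \eqref{beta}, $b=P_x\nabla\zeta^0+O(A^2)$ in $L^2$, so $\|b\|^2=2\|\xi^0_2\|^2+O(A^3)$. By \eqref{hx}, the actual values of $\xi_1,\xi_2,q$ differ from $\xi_1^0,\xi_2^0,q^0$ by $O(\lambda)$. Hence, at time $t_0$,
\begin{equation}\label{init}
N=\nu+O(A/t_0),\qquad G=O(A^2/t_0),\qquad M\le\tfrac12 .
\end{equation}

While $M\le2$, the velocity is small in $L^2$, and by \eqref{quad} so is $\nabla(d-h_{1,p_*})$. So no energy concentrates in finite time. By Theorem \ref{known}(i), the solution is smooth up to and including the first time $T_\nu$ at which $M=2$. We put $T_\nu=\infty$ if there is no such time. Define
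\[
\varphi_\nu(t)=\min\Big\{1,\ 2-\max_{[t_0,t]}M\Big\}\quad\text{for }t<T_\nu,\qquad \varphi_\nu(t)=0\quad\text{for }t\ge T_\nu,
\]
and
\[
\Psi_i(\nu,t)=-\int_t^\infty\exp\Big(-\int_t^{t'}\mu_i\Big)\varphi_\nu(t')\mathcal R_i(t')\,dt' .
\]
The modulus of the exponential is at most $e^{4(t'-t)}$ for $i=1,2,3,5$. It equals $e^{9(t'-t)/2}$ for $i=4$, and $A(t)/A(t')$ for $i=6,7$. So Lemma \ref{ode}, \eqref{diss} and \eqref{high} give
\begin{equation}\label{psi}
|\Psi_i|\lesssim At^{-1/2}\quad(i\le5),\qquad |\Psi_i|\lesssim At^{-1/3}\quad(i=6,7).
\end{equation}
The same bounds hold for the integrals of the absolute values, even with $\varphi_\nu$ replaced by $1_{[t_0,T_\nu)}$.

The map $\nu\mapsto\Psi(\nu,t_0)$ is continuous. Indeed, smooth solutions depend continuously on their data on compact time intervals. If $T_\nu=\infty$, the tails of the integrals are uniformly small. If $T_\nu<\infty$, then $\varphi_{\nu'}$ is uniformly small on $[T_\nu,\infty)$ for $\nu'$ close to $\nu$.

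By \eqref{init} and \eqref{psi}, the map $\nu\mapsto\Psi(\nu,t_0)+\nu-N(t_0)$ sends $\mathfrak B$ into itself when $t_0$ is large. At a fixed point, $N(t_0)=\Psi(\nu,t_0)$. As long as $M\le1$, we have $\varphi_\nu=1$. Then $N$ and $\Psi(\nu,\cdot)$ solve the same linear equation, so they coincide. Now \eqref{psi}, \eqref{high} and the last claim of Lemma \ref{ode} give $M\le\frac12$. Thus $M$ never reaches $1$, and the solution is smooth for all time. The estimates of the theorem follow from $F\lesssim A^2$, Lemma \ref{ode} and \eqref{quad}.
\end{proof}

\begin{corollary}\label{cor2}
After a translation in time, the solution of Theorem \ref{main2} satisfies the hypotheses of Theorem \ref{main1}(ii) and of \cite[Theorem 2.1]{WX}. It has $d_\infty=\mathrm{id}$ and one bubble, at $z=0$. For every $\theta\in\mathbb R$ there is a bubbling sequence along which
\[
d\big(\lambda(t_i)z,t_i\big)\longrightarrow e^{i\theta}/z\qquad\text{in }H^1_{\rm loc}(\mathbb C).
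\]
There are no centres $z(t)\to0$ and scales $\tilde\lambda(t)\to0^+$ for which $d(z(t)+\tilde\lambda(t)z,t)$ has a nonconstant weak limit in $H^1_{\rm loc}$ as $t\to\infty$.
\end{corollary}

\begin{proof}
The first two claims follow from the estimates of Theorem \ref{main2}. We have
\[
\arg p_*(t)=\frac{\sqrt{15}}2\,t+\frac{\sqrt{15}}{108}\log t+\text{const}.
\]
So $\arg p_*=\theta$ modulo $2\pi$ at a sequence of times with bounded gaps. Since $\int_t^\infty D\lesssim A(t)^2$, we can move these times by $o(1)$ so that $D(t_i)\to0$. Theorem \ref{main2} then gives the stated convergence.

Along this sequence, any nonconstant limit with other centres and scales has the form $e^{i\theta}/(\sigma z+\beta)$ with $\sigma>0$. Its residue has argument $\theta$. No single map has this form for every $\theta$.
\end{proof}

\end{document}
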